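\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\reach}{\mathrm{reach}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Curve}{\mathrm{Curve}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}

\begin{document}

\title{Strongly refuting random CSPs beyond sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kothari, Mori, O'Donnell, and Witmer proved that if the predicates of a random CSP support $t$-wise uniform distributions, then constant-degree sum of squares (SOS) needs about $n^{(t+1)/2}$ constraints to refute it, whatever the size of the alphabet. Gaussian elimination evades this bound for weak refutation. For \emph{strong} refutation, the bound is commonly taken as evidence against all efficient algorithms.

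We show that this inference fails at constant arity as soon as the alphabet is slightly larger than the number of variables. For every $t\ge2$ and $\epsilon>0$ we give an explicit $t$-wise uniform predicate family, over an alphabet of size at most $n^{1+\epsilon}$, for which a near-linear-time algorithm certifies that a random instance with $n^{1+\epsilon}$ constraints has value $n^{-\Omega(\epsilon)}$. We also give a family of arity three, over a polynomial-size alphabet, that is strongly refutable at constant density although SOS requires linear degree. Finally, if symbols may be polynomially long bit strings, the same separation holds for ordinary $k$-XOR with independent uniform literals.

All of the results need an alphabet that grows with $n$. They do not decide whether SOS is optimal for a fixed predicate.
\end{abstract}

\section{Introduction}

When does a sum of squares lower bound mean that a problem is hard?

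There is one familiar exception. Random linear equations defeat SOS~\cite{Gri01,Sch08}, and Gaussian elimination refutes them. But elimination only certifies that \emph{some} equation must fail. The usual view is that once we ask for a certificate that \emph{many} constraints must fail, algebra stops helping and SOS is essentially the best available algorithm. In this paper we test that view in the general model of random CSPs studied by Kothari, Mori, O'Donnell, and Witmer~\cite{KMOW17}.

\subsection{Random CSPs}

Fix an alphabet $\Omega$ of size $q$ and a family $\calP$ of predicates, each regarded as a nonempty subset of $\Omega^k$. A random instance $\calI$ of $\CSP(\calP)$ has $n$ variables and $m=\Delta n$ independent constraints. Each constraint applies a uniformly random member of $\calP$ to a uniformly random \emph{scope} of $k$ distinct variables. The largest fraction of constraints that one assignment can satisfy is denoted $\Opt(\calI)$.

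A \emph{refutation algorithm} outputs a number that is an upper bound on $\Opt(\calI)$ for every instance of $\CSP(\calP)$. It \emph{weakly} refutes if its output on a random instance is below $1$ with high probability (whp). In our examples a random assignment satisfies an $o(1)$ fraction of the constraints, so \emph{strong} refutation means certifying $\Opt(\calI)\le\epsilon$ for an arbitrarily small constant~$\epsilon$.

Call $\calP$ \emph{$t$-wise uniform} if each of its members supports a distribution whose marginal on any $t$ coordinates is uniform. For such a family, \cite{KMOW17} shows that SOS needs degree
\begin{equation}\label{eq:kmow}
\Omega\!\left(\frac{n}{\Delta^{2/(t-1)}\log\Delta}\right)
\end{equation}
even for weak refutation. The hidden constant does not depend on $q$.

\subsection{Desiderata for a separation}

Hardness assumptions for random CSPs begin with Feige~\cite{Fei02}. Barak, Kindler, and Steurer~\cite{BKS13} extended his hypothesis to general predicates, and pointed out that large alphabets are relevant to the Sliding Scale Conjecture and to Densest $k$-Subgraph. Because \eqref{eq:kmow} is independent of $q$, it is tempting to use it as evidence in that regime as well. An example showing that this is unsafe should have four features.

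\begin{enumerate}
\item \textbf{Strong refutation.} The algorithm should rule out nearly satisfying assignments too.
\item \textbf{Random scopes.} No algebraic structure should be hidden in the factor graph.
\item \textbf{Constant arity.}
\item \textbf{A large gap.} The algorithm should run in polynomial time on instances for which SOS needs degree $n^{\Omega(1)}$.
\end{enumerate}

\subsection{Prior results}

For a fixed predicate, the tradeoff of \cite{KMOW17} describes SOS up to lower-order factors~\cite{AOW15,RRS17}. The alphabet-$q$ algorithms of \cite{AOW15} lose a factor of $q^{O(k)}$.

Several algorithms are known to outperform SOS or the related low-degree method. Gaussian elimination lacks the first feature above. Holmgren and Wein~\cite{HW21} and Buhai, Hsieh, Jain, and Kothari~\cite{BHJK25} use error-correcting codes to obtain noise-tolerant algorithms for specially designed testing problems, which are not random CSPs. B{\l}asiok, Lou, Rosen, and Sudan~\cite{BLRS26} solve noisy XOR on certain expanders by Reed--Muller decoding. Their work is the closest in spirit to this one, but their factor graphs are structured. Finally, the recent subexponential algorithms for satisfiability lead to $2^{o(n)}$-time strong refutation of random $3$-SAT at constant density; see Uezato and Sonoda~\cite{US26}. There the saving is a subpolynomial factor in the exponent.

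\paragraph{Summary.} We know of no earlier separation with all four features.

\subsection{Our results}

The first result shows that, over an alphabet of nearly linear size, no fixed amount of uniformity forces hardness beyond a nearly linear number of constraints.

\begin{theorem}\label{thm:curve}
For every $t\ge2$ and $0<\epsilon<1$ there is a constant $k$ with the following property. For all large $n$ there is an explicit $t$-wise uniform family $\calP$ of $k$-ary predicates, over an alphabet of size at most $n^{1+\epsilon}$, such that a deterministic near-linear-time algorithm whp certifies
\[
\Opt(\calI)\le n^{-\epsilon/2}
\]
for a random instance $\calI$ of $\CSP(\calP)$ with any $m\ge n^{1+\epsilon}$ constraints.
\end{theorem}

On the same family, constant-degree SOS cannot even weakly refute until $m=\widetilde\Omega(n^{(t+1)/2})$. At $m=n^{1+\epsilon}$ it needs degree $\widetilde\Omega(n^{1-2\epsilon/(t-1)})$. The family consists of the translates of a single Reed--Solomon predicate, with one shift applied to all $k$ positions.

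With a larger polynomial alphabet and a randomly constructed family, we reach arity three and constant density.

\begin{theorem}\label{thm:three}
For all large $n$ there is a pairwise uniform family $\calP$ of ternary predicates, over an alphabet of size at most $2n^{11}$, with the following property. For every constant $\Delta\ge10$, a deterministic near-linear-time algorithm whp certifies $\Opt(\calI)\le2/\Delta+o(1)$ for a random instance with $\Delta n$ constraints.
\end{theorem}

Here SOS needs degree $\Omega(n)$.

The literals within a constraint are not independent in these two theorems, and one might suspect that this is the whole explanation. Our last theorem has independent uniform literals, at the price of a much larger alphabet. By \emph{$k$-XOR over $\F_2^r$} we mean the family of all equations $z_1+\dots+z_k=b$ with $b\in\F_2^r$. A random member arises by shifting each variable of $z_1+\dots+z_k=0$ independently and uniformly.

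\begin{theorem}\label{thm:xor}
Fix $k\ge3$, $0<\alpha\le1$, and $0<\epsilon<1$, and let $r=\lceil n^\alpha\rceil$. There are a constant $C$ and a deterministic polynomial-time algorithm that whp certifies $\Opt(\calI)\le\epsilon$ for random $k$-XOR over $\F_2^r$ whenever
\[
m\ge C\,n^{k-(k-1)\alpha}.
\]
\end{theorem}

For $\alpha>k/(2k-2)$ this is polynomially below the SOS lower bound of $\widetilde\Omega(n^{k/2})$ constraints.

\paragraph{An example.} Take $k=3$ and $\alpha=1$. We have $n$ unknown strings of $n$ bits each, and $Cn$ random equations on three strings apiece. SOS of degree $\Omega(n)$ cannot rule out satisfying all the equations. A rank computation certifies that at most $1\%$ of them can be satisfied.

\begin{remark}[Scope]\label{rem:scope}
The central open question is whether a polynomial-time algorithm can strongly refute some \emph{fixed} predicate polynomially below the SOS threshold. We do not resolve it, and nothing here contradicts Feige's hypothesis or any theorem of \cite{KMOW17}. Section~\ref{sec:limits} explains why our two methods stop short of fixed alphabets. Our proofs are short and their algebraic ingredients are known; the contribution is the separation.
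\end{remark}

\section{Technical framework}

\subsection{The sum of squares lower bound}

For each variable $v$ and symbol $a\in\Omega$ there is an indeterminate $1_a(x_v)$. A \emph{degree-$D$ pseudoexpectation} is a linear functional $\pE$ on polynomials of degree at most $D$, with $\pE[1]=1$ and $\pE[f^2]\ge0$ whenever $\deg f\le D/2$. It \emph{satisfies} an identity $g=0$ if $\pE[gh]=0$ whenever $\deg(gh)\le D$. It satisfies an instance if it satisfies the identities $1_a(x_v)^2=1_a(x_v)$ and $\sum_a1_a(x_v)=1$, and also, for every constraint $(P,S)$,
\[
\sum_{a\in P}\ \prod_{i=1}^k1_{a_i}(x_{S_i})=1 .
\]
In that case degree-$D$ SOS does not weakly refute the instance.

\begin{theorem}[{\cite[Sections 4--7]{KMOW17}}]\label{thm:kmow}
For $2\le t<k$ and $0<\beta<1/2$ there is $c=c(k,\beta)>0$ such that the following holds. Let $\Delta\ge10$, let $D=cn/(\Delta^{2/(t-1)}\log\Delta)$, and assume $D\ge k$. Choose $\Delta n$ random scopes. With probability at least $1-\beta$, for every finite alphabet and every choice of $t$-wise uniform predicates on these scopes, some degree-$D$ pseudoexpectation satisfies the instance.
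\end{theorem}

All the SOS lower bounds quoted in the introduction are cases of this theorem, say with $\beta=.01$.

\begin{remark}
In Theorems~\ref{thm:curve} and~\ref{thm:three} there are polynomially many indeterminates. In Theorem~\ref{thm:xor} it is more natural to run SOS on the $nr$ bits of the assignment. Each bit is a sum of indeterminates $1_a(x_v)$, so the same degree bound holds in that encoding.
\end{remark}

\subsection{The reach of a predicate family}

\begin{definition}
A set of symbols $X\subseteq\Omega$ \emph{reaches} a predicate $P\subseteq\Omega^k$ if $P\cap X^k\neq\emptyset$. We write $\reach_n(\calP)$ for the largest number of members of $\calP$ that are reached by one set of at most $n$ symbols.
\end{definition}

\begin{definition}
The \emph{tally algorithm} with parameter $L$ counts how often each predicate occurs in the instance. It outputs the sum of the $L$ largest counts, divided by $m$.
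\end{definition}

In our applications a predicate is named by one symbol of $O(\log n)$ bits, so sorting implements this algorithm in near-linear time.

\begin{lemma}\label{lem:tally}
If $L\ge\reach_n(\calP)$, the tally algorithm outputs an upper bound on $\Opt(\calI)$ for every $n$-variable instance $\calI$ of $\CSP(\calP)$.
\end{lemma}
\begin{proof}
An assignment uses a set $X$ of at most $n$ symbols, and $X$ reaches the predicate of every satisfied constraint. So the satisfied constraints involve at most $L$ distinct predicates.
\end{proof}

\section{Sketch of our techniques}

The pseudoexpectation in Theorem~\ref{thm:kmow} is assembled from genuine distributions on small subinstances, in which each variable ranges over the whole alphabet. A real assignment has a global limitation that these local distributions do not see: it uses at most $n$ distinct symbols. Each of our certificates turns this limitation into a bound on the value.

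For Theorems~\ref{thm:curve} and~\ref{thm:three} we need a family that is $t$-wise uniform but has small reach. The explicit family comes from Shamir's secret sharing scheme~\cite{Sha79}. The predicate $P_y$ says that its arguments are shares of the secret $y$; that is, they lie on a curve of degree at most $t$ through $y$. Privacy of the scheme is exactly $t$-wise uniformity. Any $t+1$ shares determine the secret, so the reach is at most $n^{t+1}$, but this bound is useless against SOS. The finite field Kakeya method improves it to nearly $n$. The exponent that governs SOS grows with $t$, and the exponent that governs the reach does not.

For Theorem~\ref{thm:xor} we replace cardinality by dimension. The right-hand side of a satisfied equation lies in the span of the symbols used. Each violated equation adds at most one dimension, so a large rank certifies many violations. The same observation underlies the Metzner--Kapturowski decoder for interleaved codes~\cite{MK90}.

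\section{Predicate families with small reach}

\subsection{The curve predicates}

Let $p>t+1$ be a prime, and put $\Omega=\F_p^r$, $q=p^r$, and $k=p-1$. A \emph{curve} is an $r$-tuple $\gamma$ of univariate polynomials over $\F_p$, each of degree at most $t$.

\begin{definition}
For $y\in\Omega$ let
\[
P_y=\{(\gamma(1),\dots,\gamma(p-1)):\ \gamma\text{ is a curve and }\gamma(0)=y\}.
\]
Let $\Curve(p,r,t)=\{P_y:y\in\Omega\}$. We say that $X$ reaches $y$ if it reaches $P_y$.
\end{definition}

Since $k\ge t+1$, the sets $P_y$ are pairwise disjoint. Also $P_y=P_0+(y,\dots,y)$.

\begin{lemma}\label{lem:uniform}
The family $\Curve(p,r,t)$ is $t$-wise uniform.
\end{lemma}
\begin{proof}
Fix $y$ and $t$ distinct nonzero points of $\F_p$. By interpolation, every choice of values at these points extends to exactly one curve with $\gamma(0)=y$. Hence the uniform distribution on $P_y$ is $t$-wise uniform.
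\end{proof}

\subsection{Sets that reach everything}

For a polynomial $Q$ in $r$ variables, the Hasse derivatives $Q^{(j)}$, indexed by $j\in\mathbb{N}^r$, are defined by $Q(x+z)=\sum_jQ^{(j)}(x)z^j$. Write $|j|=j_1+\dots+j_r$. The multiplicity $\mult(Q,a)$ is the least $|j|$ with $Q^{(j)}(a)\ne0$, and is infinite if $Q=0$. We use three standard facts.

\begin{fact}[\cite{DKSS13}]\label{fact:mult}
\begin{enumerate}
\item[(i)] $\mult(Q^{(j)},a)\ge\mult(Q,a)-|j|$.
\item[(ii)] For a curve $\gamma$ and $i\in\F_p$, we have $\mult(Q\circ\gamma,i)\ge\mult(Q,\gamma(i))$.
\item[(iii)] If $Q\neq0$, then $\sum_{a\in\F_p^r}\mult(Q,a)\le\deg(Q)\,p^{r-1}$.
\end{enumerate}
\end{fact}

The next lemma is a Nikodym-type bound for curves. Its proof is Dvir's polynomial method~\cite{Dvi09} with multiplicities, as applied to curves by Dvir, Kopparty, Saraf, and Sudan~\cite{DKSS13}. We need multiplicities because $p$ is constant while $r$ grows.

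\begin{lemma}\label{lem:nikodym}
If $Z\subseteq\Omega$ reaches every $y\in\Omega$, then $|Z|\ge q/(4t)^r$.
\end{lemma}
\begin{proof}
Let $s$ be a positive integer and let $e=\lceil(p-1)s/t\rceil-1$, so that $te<(p-1)s$. We claim that
\begin{equation}\label{eq:dim}
|Z|\binom{2s+r-1}{r}\ \ge\ \binom{e+r}{r}.
\end{equation}
Suppose not. Vanishing to order $2s$ at a point imposes $\binom{2s+r-1}{r}$ linear conditions on a polynomial. Thus there is a nonzero $Q$ of degree at most $e$ with $\mult(Q,z)\ge2s$ for all $z\in Z$.

Fix $y\in\Omega$. Choose a curve $\gamma$ with $\gamma(0)=y$ and $\gamma(i)\in Z$ for all $i\neq0$, and let $|j|<s$. By parts (i) and (ii) of Fact~\ref{fact:mult}, the univariate polynomial $Q^{(j)}\circ\gamma$ vanishes to order at least $s$ at each of the $p-1$ nonzero points. Its degree is at most $te<(p-1)s$, so it is the zero polynomial. In particular $Q^{(j)}(y)=0$.

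Hence $\mult(Q,y)\ge s$ for every $y$. Part (iii) gives $sp\le e$, which contradicts the choice of $e$. This proves \eqref{eq:dim}. Letting $s\to\infty$ with $p,r,t$ fixed, we get
\[
|Z|\ \ge\ \left(\frac{p-1}{2t}\right)^{r}\ \ge\ \left(\frac{p}{4t}\right)^{r}.\qedhere
\]
\end{proof}

\subsection{Arbitrary sets}

We pass to arbitrary sets by taking random translates, a standard device in this area (see, e.g.,~\cite{EOT10}).

\begin{proposition}\label{prop:reach}
$\reach_n(\Curve(p,r,t))\le2n\,(4t)^r\ln q$.
\end{proposition}
\begin{proof}
Let $|X|\le n$, and let $Y$ be the set of points that $X$ reaches. We may assume $Y\ne\emptyset$. Put $J=\lceil(q/|Y|)\ln q\rceil$. Since $q\ge3$, we have $J\le2(q/|Y|)\ln q$.

Choose $a_1,\dots,a_J\in\Omega$ independently and uniformly. The expected number of points outside $\bigcup_i(Y+a_i)$ is $q(1-|Y|/q)^J<1$. So for some choice these translates cover $\Omega$. A translate of a curve is a curve, so $X+a_i$ reaches every point of $Y+a_i$. Therefore $Z=\bigcup_i(X+a_i)$ reaches everything, and Lemma~\ref{lem:nikodym} gives
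\[
\frac{q}{(4t)^r}\ \le\ |Z|\ \le\ Jn\ \le\ \frac{2qn\ln q}{|Y|}.\qedhere
\]
\end{proof}

\begin{remark}
Take one constraint for each $y\in\Omega$, with random scopes on $n=\lceil q^{2/(t+1)+\epsilon}\rceil$ variables, for a small constant $\epsilon>0$. By Theorem~\ref{thm:kmow}, SOS of degree $q^{\Omega(\epsilon)}$ cannot rule out that these $n$ points reach everything. By Lemma~\ref{lem:nikodym}, at least $q^{1-\log_p(4t)}$ points are needed. So for large $p$, low-degree SOS cannot prove even a polynomial weakening of the lemma in this encoding.
\end{remark}

\subsection{A family of arity three}

\begin{proposition}\label{prop:three}
Let $n$ be large, and let $\Omega=\F_2^r$ have size $q$ with $n^{11}\le q\le2n^{11}$. There is a family $\calP$ of $n^2$ distinct predicates of the form $z_1+z_2+z_3=b$ with $\reach_n(\calP)\le2n$.
\end{proposition}
\begin{proof}
Choose the $n^2$ right-hand sides independently and uniformly. They are distinct except with probability at most $n^4/q=o(1)$.

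Fix a set $X$ of $n$ symbols. It reaches the predicate with right-hand side $b$ exactly when $b\in X+X+X$, and this set has size at most $n^3$. So $X$ reaches at least $2n$ of the chosen predicates with probability at most
\[
\binom{n^2}{2n}\left(\frac{n^3}{q}\right)^{2n}\le\left(\frac{n^5}{q}\right)^{2n}.
\]
There are at most $q^n$ sets $X$. The probability that any of them reaches $2n$ predicates is therefore at most $(n^{10}/q)^n\le n^{-n}$.
\end{proof}

\section{The rank certificate}

Now consider $k$-XOR over $\F_2^r$. For a list $T$ of equations, let $\rank(T)$ be the dimension of the span of their right-hand sides.

\begin{lemma}\label{lem:rank}
If the equations in $T$ mention at most $v$ variables, then every assignment satisfies at most $v+|T|-\rank(T)$ of them.
\end{lemma}
\begin{proof}
The values of the mentioned variables span a space of dimension at most $v$. This space contains the right-hand side of every satisfied equation. If $w$ equations are violated, it follows that $\rank(T)\le v+w$.
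\end{proof}

The lemma is only useful when $v<r$. So we split the instance into pieces that mention few variables.

\begin{definition}
The \emph{batch algorithm} with parameters $s$ and $u$ proceeds as follows.
\begin{enumerate}
\item Partition the variables into $B=\lceil n/s\rceil$ blocks of size at most $s$. The \emph{type} of an equation is the $k$-tuple of blocks that contain its variables.
\item Split the equations of each type, in input order, into \emph{batches} of exactly $u$ equations and a remainder of fewer than $u$. Let $\ell$ be the total size of the remainders.
\item Output
\[
\frac1m\Bigl(\ell+\sum_{\text{batches }T}\bigl(ks+u-\rank(T)\bigr)\Bigr).
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:batch}
The batch algorithm runs in polynomial time and always outputs an upper bound on $\Opt(\calI)$. On a random instance, for any $\eta>0$, its output is at most
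\[
\frac{uB^k}{m}+\frac{ks}{u}+\eta
\]
except with probability at most $2^{u-r}/\eta$.
\end{proposition}
\begin{proof}
The running time is that of sorting and one rank computation per batch. A batch mentions at most $ks$ variables, so correctness follows from Lemma~\ref{lem:rank}.

There are at most $B^k$ types, so $\ell\le uB^k$. There are at most $m/u$ batches, so the terms $ks$ contribute at most $ks/u$ to the output.

It remains to bound the terms $u-\rank(T)$. The batches depend only on the scopes. Conditioned on the scopes, the right-hand sides in a batch are independent and uniform. They are linearly dependent with probability at most $\sum_{i<u}2^{i-r}\le2^{u-r}$. Hence the nonnegative quantity $\frac1m\sum_T(u-\rank(T))$ has expectation at most $2^{u-r}$, and Markov's inequality finishes the proof.
\end{proof}

\section{Setting the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
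Choose a prime $p\ge(4t)^{8/\epsilon}$ and let $k=p-1$. Let $r$ be the largest integer with $q=p^r\le n^{1+\epsilon}$, and take $\calP=\Curve(p,r,t)$. This family is $t$-wise uniform by Lemma~\ref{lem:uniform}. Our choices give
\[
q>n^{1+\epsilon}/p,\qquad(4t)^r\le q^{\epsilon/8}\le n^{\epsilon/4}.
\]
By Proposition~\ref{prop:reach} and Lemma~\ref{lem:tally}, the tally algorithm with $L=\lceil2n^{1+\epsilon/4}\ln q\rceil$ is a refutation algorithm.

In a random instance, the count of each predicate is binomial with mean $m/q\ge1$. The Chernoff bound says that such a variable exceeds $R$ with probability at most $2^{-R}$, provided $R$ is at least six times the mean. Take $R=6(m/q)\log_2n$ and a union bound over the $q\le n^2$ predicates. Whp every count is at most $R$. The output is then at most
\[
\frac{LR}{m}=\frac{6L\log_2n}{q}=O\bigl(n^{-3\epsilon/4}\log^2n\bigr)\le n^{-\epsilon/2}.\qedhere
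\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take the family of Proposition~\ref{prop:three}. The uniform distribution on the solutions of $z_1+z_2+z_3=b$ is pairwise uniform. Run the tally algorithm with $L=2n$, which is correct by Lemma~\ref{lem:tally}.

Let $W$ be the number of pairs of constraints that have the same predicate. Every integer $c\ge0$ satisfies $c\le1+\binom c2$, so the $2n$ largest counts sum to at most $2n+W$. Since $\mathbf{E}[W]=\binom m2/n^2\le\Delta^2$, whp $W=o(n)$. The output is then at most $2/\Delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Apply Proposition~\ref{prop:batch} with
\[
u=\lfloor r/2\rfloor,\qquad s=\lfloor\epsilon u/(3k)\rfloor,\qquad\eta=\epsilon/3.
\]
Then $ks/u\le\epsilon/3$, and the failure probability is $o(1)$. Also $B=O_{k,\epsilon}(n^{1-\alpha})$, so $uB^k=O_{k,\epsilon}(n^{k-(k-1)\alpha})$. This is at most $\epsilon m/3$ once $C$ is large enough.
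\end{proof}

The $k$-XOR family is $(k-1)$-wise uniform, so Theorem~\ref{thm:kmow} applies to it with $t=k-1$.

\subsection{How far the alphabets can shrink}\label{sec:limits}

The exponent of the alphabet size in Theorem~\ref{thm:curve} is essentially optimal for algorithms that ignore the scopes. Indeed, suppose $q\le n/k$, and assign each symbol to $k$ different variables. Every nonempty predicate is then satisfied on some scope. So every list of predicates occurs in a satisfiable instance, and an algorithm that reads only this list certifies nothing.

Shortening the symbols in Theorem~\ref{thm:xor} would give an algorithm for Boolean noisy XOR at a correspondingly higher noise rate.

\begin{proposition}
Suppose $m\to\infty$ and a polynomial-time algorithm whp certifies $\Opt(\calI)\le1/2$ for random $k$-XOR over $\F_2^r$ with $m$ constraints. Then an algorithm running in time $\mathrm{poly}(n,m,r)$ distinguishes the following two distributions on $m$ Boolean $k$-XOR equations with random scopes, with advantage $(1-o(1))/r$:
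\begin{itemize}
\item the right-hand sides are uniform;
\item the right-hand sides are computed from a uniformly random assignment, and then flipped independently with probability $1/(4r)$.
\end{itemize}
\end{proposition}
\begin{proof}
For $0\le i\le r$, let $H_i$ be the following distribution on instances over $\F_2^r$. The scopes are random. Given the scopes, the first $i$ coordinates of the right-hand sides are drawn independently from the second distribution above, and the remaining coordinates are uniform.

Under $H_0$ the algorithm outputs at most $1/2$ whp. Under $H_r$, the planted assignment violates each constraint independently with probability at most $1/4$. So whp $\Opt(\calI)>1/2$, and the output must exceed $1/2$.

Given a Boolean instance, choose $i\in\{1,\dots,r\}$ uniformly and place the instance in coordinate $i$. Generate the earlier coordinates from the second distribution and the later ones uniformly, on the same scopes. The result is distributed as $H_{i-1}$ or $H_i$, according to the case. Accept if the refutation algorithm outputs at most $1/2$. The advantage telescopes to $(1-o(1))/r$.
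\end{proof}

It remains open whether any constant-arity random CSP over an alphabet of size $n^{1-\Omega(1)}$ can be strongly refuted in polynomial time with polynomially fewer constraints than SOS needs.

\end{document}
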